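\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Enc}{Enc}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{List-Decoding with a Single Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinur, Harsha, Kaufman, Livni Navon and Ta-Shma [\emph{SODA}, 2019] proved that the ABNNR encoding can be approximately list-decoded in polynomial time when its sampler extends to a \emph{double sampler}. We give a short proof of their theorem for the whole range of its parameters. The proof shows more: an ordinary sampler is enough, and at agreement $\gamma$ the list has size $O(1/\gamma)$ instead of $O(1/\gamma^2)$.

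The decoder treats the received word as a table with missing entries. It fills in the table with one semidefinite program, takes plurality votes among a few random rows, and prunes the results greedily. The analysis consists of three elementary lemmas, and the only outside result it uses is the ellipsoid method.
\end{abstract}

\section{Introduction}

A family $\cS$ of subsets of $[n]$ is an $(\alpha,\beta)$ \emph{sampler} if the average of any function $f:[n]\to[0,1]$ over a random $S\in\cS$ is within $\alpha$ of its average over $[n]$, except with probability $\beta$. The encoding of Alon, Bruck, Naor, Naor and Roth~\cite{ABNNR} (ABNNR) maps a string $x\in\Sigma^n$ to the tuple of its restrictions,
\[ \Enc(x)=(x|_S)_{S\in\cS}. \]

\paragraph{Approximate list-decoding.}
Suppose we receive a tuple $z=(z_S)_{S\in\cS}$ that agrees with $\Enc(x)$ on only a $\gamma$ fraction of the sets. Then $z$ does not determine $x$. Unrelated strings may explain different parts of $z$, and changing a few symbols of $x$ may barely affect its encoding. The goal is therefore a short list that contains an $\eps$-approximation to every such $x$.

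Dinur, Harsha, Kaufman, Livni Navon and Ta-Shma~\cite{DHKLT} find such a list in polynomial time when $\cS$ is the middle layer of a \emph{double sampler}. This is a sampler equipped with an additional layer of larger sets, and they construct it from high dimensional expanders. We prove their theorem with a decoder that never looks at the additional layer.

\begin{theorem}[Main, informal; see Theorems~\ref{thm:main} and~\ref{thm:double}]
Let $\gamma,\eps\in(0,1]$ be constants, and let $\cS$ be any $(0.3\eps,\ \eps e^{-O(1/\gamma)})$ sampler. Given $z$, one can compute in polynomial time a list of $O(1/\gamma)$ strings that contains an $\eps$-approximation to every $x$ with $\dist(\Enc(x),z)\le1-\gamma$.
\end{theorem}

The middle layer of every double sampler allowed in~\cite{DHKLT} satisfies this hypothesis. The list in~\cite{DHKLT} has size $O(1/\gamma^2)$, and shortening it was left open there.

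\subsection{Related work}

The proof in~\cite{DHKLT} decodes inside each large set, prunes the local lists at a radius that varies from set to set, and matches them to form a unique games instance. It then extracts an expanding subgraph on which the radius is constant, and repeatedly runs a weighted version of the unique games algorithm of~\cite{AKKSTV,MM}. None of these steps is needed here. We keep only the observation that the middle layer of a double sampler is a sampler, which we reprove in Claim~\ref{claim:middle}.

Later decoders for related codes use the Sum-of-Squares hierarchy~\cite{AJQST,JST23}, weak regularity~\cite{JST21,ST,JS}, or belief propagation on high dimensional expanders~\cite{DHIP}. The simplest that we know are the decoders of Srivastava and Tulsiani~\cite{ST} and of Jeronimo and Singh~\cite{JS} for expander-based distance amplification. They also need no third layer. They compute a weak regularity decomposition, which in turn requires a cut-norm approximation algorithm, and then enumerate over its parts. Their theorems assume spectral expansion, which a double sampler need not have, so as stated they do not imply the theorem of~\cite{DHKLT}. Our argument needs no eigenvalue bound, regularity lemma or cut-norm approximation. On the other hand, these later works achieve near-linear time, high rate or locality, which we do not attempt.

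Our ingredients come mostly from learning theory. The semidefinite program is a variant of the maximum-margin matrix factorization of Srebro, Rennie and Jaakkola~\cite{SRJ}. Heiman, Schechtman and Shraibman~\cite{HSS} used a similar program to complete a matrix from the edges of an expander. Giving each untrusted data point its own vector, and tying the vectors together by a regularizer, is the approach of Charikar, Steinhardt and Valiant~\cite{CSV} to list-decodable learning. The idea that one convex optimum can account for the whole list also appears in~\cite{AJQST}. The Gaussian argument in Lemma~\ref{lem:vote} adapts the PAC-Bayes margin bound of Langford and Shawe-Taylor~\cite{LS}, with the sampler property in place of independent samples. Weighting coordinates according to how a vote fares on them is in the spirit of boosting~\cite{Freund}. The pruning step is a greedy form of a standard bound on the list size; see \cite[Appendix~E]{DHIP}. To our knowledge, this combination is new, as is the resulting decoder for arbitrary samplers.

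\subsection{The list-decoding algorithm}

Write $z$ as a table with a row for each $S\in\cS$ and a column for each $i\in[n]$. Entry $(S,i)$ is $z_S(i)$ if $i\in S$, and is blank otherwise. We look for short vectors $v_S$ and $u_{i,\sigma}$ such that, in as many rows as possible, the score $\ip{v_S}{u_{i,\sigma}}$ favors the given symbol by a clear margin in every known entry. The scores then fill in the blanks. All the rows that agree with a string $x$ can be fitted using one extra dimension, so a near-optimal solution already fits many of them.

A fitted row $S$ equals $x$ on $S$, and we want to deduce something about its other entries. The sampler property does not apply directly, because the set of errors of the row depends on $S$. We therefore replace $v_S$ by a Gaussian vector $g$ that is \emph{independent} of $S$. With probability $e^{-O(1/\gamma)}$, the vector $g$ leans far enough towards $v_S$ to imitate its scores. The sampler fails with much smaller probability, so it still works after conditioning on this event.

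We apply this argument to the coordinates where a vote among several fitted rows goes wrong. A random fitted row is right there at most about half of the time, yet each fitted row is always right inside its own set. A sampler allows such a discrepancy only on an $O(\alpha)$ fraction of the coordinates.

\section{Preliminaries and Notations}

Throughout, $\Sigma$ is a finite alphabet with at least two symbols. For strings $x,y$ that are defined on a set $S$, let $\dist_S(x,y)$ be the fraction of $i\in S$ on which they differ. We write $\dist$ when $S$ consists of all coordinates. A subscript such as $i\in S$ in an expectation denotes a uniform choice.

For a standard Gaussian $\tau$ and $t\ge4$, integrating the density over $[t,t+1]$ gives
\begin{equation}\label{eq:tail}
\Pr[\tau\ge t]\ \ge\ \tfrac1{\sqrt{2\pi}}\,e^{-(t+1)^2/2}\ \ge\ e^{-t^2}.
\end{equation}

\subsection{Samplers}

Let $\cS$ be a multiset of nonempty subsets of $[n]$, and let $\mu$ be the uniform measure on $\cS$. Different copies of a set always count as different members.

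\begin{definition}[Sampler]
$\cS$ is an $(\alpha,\beta)$ sampler if every $f:[n]\to[0,1]$ satisfies
\[ \Pr_{S\in\cS}\Big[\,\Big|\E_{i\in S}f(i)-\E_{i\in[n]}f(i)\Big|\ge\alpha\Big]\le\beta . \]
\end{definition}
By translation, the same bound holds whenever $f$ takes values in an interval of length $1$.

\subsection{Double samplers}

Let $V_1\subseteq\binom{[n]}{m_1}$ and $V_2\subseteq\binom{[n]}{m_2}$, where $m_1<m_2$, and let $W$ be a distribution on $V_2$. Draw $T\sim W$, then a uniform $S\in V_1$ among those contained in $T$, and then a uniform $i\in S$.

\begin{definition}[Double sampler~\cite{DHKLT}]
$X=(V_2,V_1,[n])$, with the distribution $W$, is an $((\alpha,\beta),(\alpha_0,\beta_0))$ double sampler if the following hold.
\begin{enumerate}
\item For every $F:V_1\to[0,1]$, we have $\Pr_T\big[\,|\E[F(S)\mid T]-\E[F(S)]|\ge\alpha\big]\le\beta$.
\item For every $T\in V_2$ and $f:T\to[0,1]$, we have
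\[ \Pr_S\Big[\,\big|\E[f(i)\mid S]-\E[f(i)\mid T]\big|\ge\alpha_0\ \Big|\ T\Big]\le\beta_0 . \]
\end{enumerate}
\end{definition}

In~\cite{DHKLT}, $X$ is also required to have \emph{irregularity at most $D$}. We use only two parts of that requirement: $i$ is uniform on $[n]$, and there is a $\theta>0$ such that each $S\in V_1$ has probability $j_S\theta$ with $j_S\in\{1,\dots,D\}$. The \emph{flattening} $\cS_X$ is the multiset with $j_S$ copies of each $S$. It has at most $D|V_1|$ members, and a uniform member is distributed as the set $S$ above.

\begin{claim}\label{claim:middle}
$\cS_X$ is an $(\alpha+\alpha_0,\beta+\beta_0)$ sampler.
\end{claim}
\begin{proof}
Given $f:[n]\to[0,1]$, let $F(S)=\E_{i\in S}f(i)$. By the first condition, $\E[f(i)\mid T]$ differs from $\E_{i\in[n]}f(i)$ by less than $\alpha$, except with probability $\beta$. By the second, $F(S)$ differs from $\E[f(i)\mid T]$ by less than $\alpha_0$, except with probability $\beta_0$.
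\end{proof}

\subsection{Convex optimization}

We use the ellipsoid method in the following standard form.

\begin{fact}[{\cite[Section~4.3]{GLS}}]\label{fact:ellipsoid}
Let $\cP\subseteq\R^d$ be a closed convex set with a polynomial time separation oracle. Suppose $\cP$ lies between the balls of given radii $0<r<R$ around a given rational point $a$. Let $\Phi:\R^d\to\R$ be concave, $\Lambda$-Lipschitz and computable in polynomial time. Given $\xi>0$, one can find a rational $Q\in\cP$ with $\Phi(Q)\ge\max_\cP\Phi-\xi$, in time polynomial in $d$ and the bit lengths of $a,r,R,\Lambda,\xi$.
\end{fact}
In~\cite{GLS} the output is only arbitrarily close to $\cP$. Moving it slightly towards $a$ puts it inside $\cP$.

\section{The Code and its Decoding Algorithm}

The code is $\Enc_\cS(x)=(x|_S)_{S\in\cS}$ for $x\in\Sigma^n$. A received word is a tuple $z=(z_S)_{S\in\cS}$ with $z_S\in\Sigma^S$. An \emph{$(\eps,1-\gamma,\ell)$ approximate-list-decoder} reads $z$ and outputs at most $\ell$ strings, so that every $x$ with $\dist(\Enc_\cS(x),z)\le1-\gamma$ is within distance $\eps$ of one of them. A randomized decoder succeeds if its list works for all such $x$ simultaneously.

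\begin{theorem}[Main theorem]\label{thm:main}
Let $K=2\cdot10^6$, and fix rational $\gamma,\eps\in(0,1]$. Let $\cS$ be an $(\alpha,\beta)$ sampler with
\[ \alpha\le0.3\,\eps,\qquad\beta\le\eps\,e^{-K/\gamma}. \]
Then $\Enc_\cS$ has a randomized $(\eps,1-\gamma,50/\gamma)$ approximate-list-decoder that runs in time polynomial in $n,|\cS|,|\Sigma|$ and succeeds with probability at least $1-e^{-n}$.
\end{theorem}

We have not optimized the constants. The main theorem of~\cite{DHKLT} is a special case.

\begin{theorem}[{\cite[Theorem~4.1]{DHKLT}}]\label{thm:double}
There is an absolute constant $c>0$ with the following property. Fix $\gamma,\eps>0$ and $D$. Let $X=(V_2,V_1,[n])$ be an $((\alpha,\beta),(\alpha_0,\beta_0))$ double sampler of irregularity at most $D$, with $|V_1|,|V_2|=\Theta(n)$ and sets of bounded size, where\footnote{The factor $10^{-\gamma/8}$ is as printed in~\cite{DHKLT}; the analysis there suggests $10^{-8/\gamma}$. We use only $\alpha_0\le\eps/4$, so both readings are covered.}
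\[
\alpha_0\le\frac\eps4\,10^{-\gamma/8},\quad
\beta_0\le\frac{\eps\gamma}{1000(c^{8/\gamma}+1)},\quad
\alpha\le\frac{\eps\sqrt\gamma}{1000},\quad
\beta\le\frac{\eps}{1000(c^{8/\gamma}+1)}.
\]
Then $\Enc_{\cS_X}$ has a randomized $(\eps,1-\gamma,70/\gamma^2)$ approximate-list-decoder that runs in time polynomial in $n$ and succeeds with probability $1-e^{-\Omega(n)}$.
\end{theorem}
\begin{proof}
We may assume $\gamma,\eps\le1$, since otherwise any single string is a valid list. Take $c=e^K$. By Claim~\ref{claim:middle}, $\cS_X$ is a $(0.251\eps,\ \eps e^{-8K/\gamma}/500)$ sampler, and it has $O(n)$ members. So Theorem~\ref{thm:main} applies with any rational $\eps'\in[0.9\eps,\eps]$ and $\gamma'\in[0.9\gamma,\gamma]$. The list has size at most $50/\gamma'\le70/\gamma^2$.
\end{proof}

As in~\cite{DHKLT}, a base code turns approximate decoding into exact decoding.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, let $C\subseteq\Sigma^n$ be uniquely decodable from an $\eps$ fraction of errors in polynomial time. Then $\Enc_\cS(C)$ is list-decodable from a $1-\gamma$ fraction of errors in randomized polynomial time, with list size at most $50/\gamma$.
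\end{corollary}
\begin{proof}
Apply the decoder of $C$ to each string in the approximate list. Keep the resulting codewords whose encodings are within distance $1-\gamma$ of $z$.
\end{proof}

\subsection{The list-decoding algorithm}

Let $k=\lceil10^4/\eps^2\rceil$ and $N=\lceil20(2/\gamma)^k|\Sigma|n\rceil$. All ties are broken by a fixed order on $\Sigma$.

\begin{enumerate}
\item \textbf{Completing the table}

A \emph{solution} consists of a unit vector $v_S$ for each $S\in\cS$ and a vector $u_{i,\sigma}$ for each $i\in[n]$ and $\sigma\in\Sigma$, in a Euclidean space of any finite dimension. Its \emph{margins}, \emph{size} and \emph{value} are
\begin{gather*}
m_S=\min\Big\{1,\ \min_{i\in S,\ \sigma\ne z_S(i)}\ip{v_S}{u_{i,z_S(i)}-u_{i,\sigma}}\Big\},\\
M=\max_{i\in[n]}\sum_{\sigma\in\Sigma}\|u_{i,\sigma}\|^2,
\qquad\qquad
\Phi=\E_{S\in\cS}m_S-\frac\gamma8M .
\end{gather*}
Find a solution with $M\le9/\gamma$ whose value is within $\gamma/8$ of the supremum over all solutions. For each $S\in\cS$, define the \emph{row} $y^S\in\Sigma^n$ by letting $y^S_i$ be the symbol $\sigma$ that maximizes $\ip{v_S}{u_{i,\sigma}}$.

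\item \textbf{Voting}

Choose $S_1,\dots,S_k\in\cS$ uniformly and independently, and form the coordinatewise plurality of $y^{S_1},\dots,y^{S_k}$. Do this $N$ times independently, and call the resulting strings \emph{candidates}.

\item \textbf{Pruning}

Say that a string $y$ \emph{covers} $S$ if $\dist_S(y,z_S)\le0.7\eps$. Start with $L=\emptyset$ and go over the candidates. Add a candidate to $L$ if the sets that it covers, and that no current member of $L$ covers, have measure at least $\gamma/50$. Output $L$.
\end{enumerate}

\subsection{Algorithm parameters}

\paragraph{List size.}
Each addition to $L$ raises the covered measure by at least $\gamma/50$, so $|L|\le50/\gamma$.

\paragraph{Runtime.}
Step~1 involves only the Gram matrix of the vectors. As a function of this matrix, $M$ is convex, and $\Phi$ is concave and $O(|\Sigma|)$-Lipschitz. Imposing $M\le9/\gamma$ does not change the supremum: larger solutions have negative value, while setting every $u_{i,\sigma}=0$ gives value $0$.

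So let $\cP$ be the set of positive semidefinite matrices with $M\le9/\gamma$ whose diagonal entries indexed by $\cS$ equal $1$. We use the remaining entries on and above the diagonal as coordinates. These are bounded by $9/\gamma$ in absolute value, and $\cP$ contains the ball of radius $1/(2|\Sigma|)$ around the diagonal matrix with all $\|u_{i,\sigma}\|^2=1/|\Sigma|$. Gaussian elimination gives a separation oracle. Hence Fact~\ref{fact:ellipsoid} implements Step~1 in polynomial time. Steps~2 and~3 are clearly polynomial. The exponent of the total running time does not depend on $\gamma$ or $\eps$.

\paragraph{Randomness.}
Only Step~2 is random. Trying all $|\cS|^k$ tuples instead gives a deterministic polynomial time decoder with the same list size, with an exponent that depends on $\eps$.

\section{Proof of Correctness}

Fix $z$ and the solution found in Step~1. Fix also a string $x$ such that
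\[ A=\{S\in\cS: z_S=x|_S\} \]
has measure at least $\gamma$. We show that, except with probability $e^{-|\Sigma|n}$, some member of $L$ is within distance $\eps$ of $x$. Since $|\Sigma|^ne^{-|\Sigma|n}\le e^{-n}$, Theorem~\ref{thm:main} then follows by a union bound over $x$.

\subsection{Completing the table}

Let $B=\{S\in A: m_S\ge1/2\}$.

\begin{lemma}\label{lem:fit}
$\mu(B)\ge\gamma/2$.
\end{lemma}
\begin{proof}
Take a unit vector $w$ in a new dimension, orthogonal to all vectors of the solution. Add $w$ to $u_{i,x_i}$ for every $i$, and replace $v_S$ by $w$ for every $S\in A$. The size grows by $1$. Every margin in $A$ becomes $1$, the largest possible, and the other margins do not change. So the value grows by at least $\frac12\mu(A\setminus B)-\frac\gamma8$. It cannot grow by more than $\frac\gamma8$, and hence $\mu(A\setminus B)\le\gamma/2$.
\end{proof}

\subsection{Voting}

\begin{lemma}\label{lem:vote}
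Let $y$ be the plurality of $y^{S_1},\dots,y^{S_k}$, where $S_1,\dots,S_k$ are independent and uniform in $B$. Then
\[ \Delta:=\E_y\,\E_{S\in B}\dist_S(y,x)\ \le\ 0.63\,\eps . \]
\end{lemma}
\begin{proof}
Let $p_i=\Pr_{S\in B}[y^S_i=x_i]$ and $q_i=\Pr[y_i\ne x_i]$, so that $\Delta=\E_{S\in B}\E_{i\in S}q_i$. Let $\hat p_i$ be the fraction of the $k$ rows that vote for $x_i$. It has mean $p_i$ and variance at most $1/(4k)$, and $y_i\ne x_i$ implies $\hat p_i\le\frac12$. Therefore
\begin{equation}\label{eq:vote}
q_i\big(p_i-\tfrac12\big)\ \le\ \E|\hat p_i-p_i|\ \le\ \frac1{2\sqrt k}\ \le\ \frac\eps{200}.
\end{equation}

\emph{The test function.}
Put $t=1000/\sqrt\gamma$ and $\eta=0.001$. For a vector $g$, let $I_i(g)\in\{0,1\}$ indicate that
\[ \ip g{u_{i,x_i}-u_{i,\sigma}}\ge t/4\qquad\text{for all }\sigma\ne x_i, \]
and define
\[ f_g(i)=q_i\big(I_i(g)-\tfrac12-\eta\big)\ \in\ \big[-\tfrac12-\eta,\ \tfrac12-\eta\big]. \]
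Draw a uniform $S\in\cS$ and, independently, a standard Gaussian vector $g$. The difference $\E_{i\in S}f_g(i)-\E_{i\in[n]}f_g(i)$ is always at most $1$. By the sampler property, applied for each fixed $g$, it is below $\alpha$ except with probability $\beta$.

Now consider the event
\[ \cE=\{\,S\in B\ \text{ and }\ \ip g{v_S}\ge t\,\}. \]
Since every $v_S$ is a unit vector, $S$ is uniform in $B$ given $\cE$. Lemma~\ref{lem:fit} and~\eqref{eq:tail} give $\Pr[\cE]\ge\frac\gamma2e^{-10^6/\gamma}$, so $\beta/\Pr[\cE]\le\frac{2\eps}\gamma e^{-10^6/\gamma}\le\frac\eps{200}$. Thus
\begin{equation}\label{eq:sample}
\E\Big[\E_{i\in S}f_g(i)\ \Big|\ \cE\Big]-\E\Big[\E_{i\in[n]}f_g(i)\ \Big|\ \cE\Big]
\ \le\ \alpha+\frac\beta{\Pr[\cE]}\ \le\ \alpha+\frac\eps{200}.
\end{equation}

\emph{Given $\cE$, the vector $g$ imitates $v_S$.}
Condition on $\cE$ and on $S$, and fix any $i\in[n]$. Write $g=\tau v_S+h$, where $\tau\ge t$ and $h$ is a standard Gaussian vector in the orthogonal complement of $v_S$. By Chebyshev's inequality,
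\[
\Pr\big[\,|\ip h{u_{i,\sigma}}|\ge t/8\text{ for some }\sigma\big]
\ \le\ \frac{64}{t^2}\sum_\sigma\|u_{i,\sigma}\|^2\ \le\ \frac{64\cdot9}{\gamma t^2}\ \le\ \eta .
\]
Outside this event, for every $\sigma$,
\[ \big|\ip g{u_{i,x_i}-u_{i,\sigma}}-\tau\ip{v_S}{u_{i,x_i}-u_{i,\sigma}}\big|<t/4, \]
which has two consequences.
\begin{enumerate}
\item[(a)] If $i\in S$, then $I_i(g)=1$. Indeed, $S\in B$ gives $\ip{v_S}{u_{i,x_i}-u_{i,\sigma}}\ge\frac12$ for all $\sigma\ne x_i$.
\item[(b)] If $y^S_i\ne x_i$, then $I_i(g)=0$. Indeed, $\ip{v_S}{u_{i,x_i}-u_{i,\sigma}}\le0$ for $\sigma=y^S_i$.
\end{enumerate}

\emph{Comparing the two averages.}
By (a), the first term of~\eqref{eq:sample} is at least
\[ \E_{S\in B}\,\E_{i\in S}\,q_i\big((1-\eta)-\tfrac12-\eta\big)=\big(\tfrac12-2\eta\big)\Delta . \]
By (b), $\E[I_i(g)\mid\cE]\le p_i+\eta$ for every $i$. Hence the second term of~\eqref{eq:sample} is at most $\E_{i\in[n]}q_i(p_i-\frac12)$, which is at most $\eps/200$ by~\eqref{eq:vote}. Altogether,
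\[ 0.498\,\Delta\ \le\ \alpha+\frac\eps{100}\ \le\ 0.31\,\eps, \]
and so $\Delta\le0.63\eps$.
\end{proof}

\subsection{Pruning}

Call a string \emph{useful} if the members of $A$ that it covers have measure at least $\gamma/40$.

\begin{lemma}\label{lem:prune}
Each candidate is useful with probability at least $\frac1{20}(\gamma/2)^k$. If some candidate is useful, then some member of $L$ is within distance $\eps$ of $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fit}, with probability at least $(\gamma/2)^k$ all $k$ sets chosen for a candidate $y$ lie in $B$. Condition on this. Since $z_S=x|_S$ on $B$, Lemma~\ref{lem:vote} and Markov's inequality show that the expected fraction of $B$ covered by $y$ is at least $1-\frac{0.63}{0.7}=\frac1{10}$. This fraction is therefore at least $\frac1{20}$ with probability at least $\frac1{20}$. In that case $y$ is useful, because $\mu(B)\ge\gamma/2$.

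Now let $y$ be a useful candidate. Whether or not Step~3 adds it, the sets covered by $y$ and by no member of the final list $L$ have measure less than $\gamma/50$. So $L$ covers a part of $A$ of measure at least $\frac\gamma{40}-\frac\gamma{50}=\frac\gamma{200}$. Since $|L|\le50/\gamma$, a single $y'\in L$ covers a part of $A$ of measure at least
\[ \gamma^2/10^4\ >\ 2\gamma^2/K^2\ \ge\ e^{-K/\gamma}\ \ge\ \beta . \]
Apply the sampler property to the indicator of $\{i:y'_i\ne x_i\}$. It gives a set $S$ in this part of $A$ with
\[ \dist(y',x)\ <\ \dist_S(y',x)+\alpha\ =\ \dist_S(y',z_S)+\alpha\ \le\ 0.7\eps+0.3\eps\ =\ \eps . \qedhere \]
\end{proof}

The $N$ candidates are independent, so the probability that none is useful is at most $\exp\big(-\frac N{20}(\gamma/2)^k\big)\le e^{-|\Sigma|n}$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
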